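# A short proof of Lübke's theorem on Einstein metrics in flat bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat complex vector bundle on a compact Hermitian manifold admits an Einstein metric if and only if it is polystable. We give a short proof of this theorem of Lübke, quoting only standard linear elliptic theory. The new ingredient is a Harnack inequality: the approximate solutions $h$ satisfy $|h^{-1}dh|\le C$ even when $h$ is unbounded. After rescaling, a subsequence converges uniformly to a semidefinite form. Either its kernel is a destabilizing flat subbundle, or it is an Einstein metric. We also correct a sign in the original statement.

## 1. Introduction

Let $(X,g)$ be a compact connected Hermitian manifold of complex dimension $n$, with fundamental form $\omega$. Let $(E,D)$ be a flat complex vector bundle of rank $r$. A Hermitian metric $h$ on $E$ gives a unique decomposition $D=\nabla+\Theta$, with $\nabla$ unitary and $\Theta$ selfadjoint. Put $G_h=(\nabla^{0,1}+\Theta^{1,0})^2$. The metric is **$g$-Einstein** if
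$$\sqrt{-1}\,\Lambda_gG_h=c\cdot\mathrm{id}_E$$
for a real constant $c$.

The degree of a flat bundle is the degree of its underlying holomorphic bundle. It is computed with a Gauduchon form $\tilde\omega=\varphi\omega$, that is, one with $\varphi>0$ and $\partial\bar\partial\tilde\omega^{n-1}=0$. Such a form always exists [G]. The slope $\mu_g$ is the degree divided by the rank.

Call $E$ **stable** if $\mu_g(F)<\mu_g(E)$ for every flat (that is, $D$-invariant) subbundle $0\ne F\ne E$. Call it **polystable** if it is a direct sum of stable flat subbundles of equal slope.

**Theorem 1** (Lübke [L, Theorem 3.17]). *A flat bundle admits a $g$-Einstein metric if and only if it is polystable.*

There is no restriction on $g$, the dimension, the rank or the degree.

**The sign.** In [L, Definition 3.8] the stability inequality is printed as $\mu_g(F)>\mu_g(E)$. This comes from a sign slip, and with that inequality the theorem is false. One must reverse the inequality, as we have done, or equivalently reverse the sign of the degree. Section 7 locates the slip and gives a counterexample to the printed version.

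### Earlier proofs

For Kähler $g$, Theorem 1 is the theorem of Corlette [C] and Donaldson [D] on harmonic metrics. The corresponding equation for maps from Hermitian manifolds was introduced by Jost and Yau [JY].

Lübke sketches the existence proof by adapting the method of Uhlenbeck and Yau [UY], as developed in [LT, Chapter 3]. One solves an equation perturbed by $\varepsilon\log f$, where $f=h_0^{-1}h$. If the solutions are unbounded, one estimates fractional powers of $f$ and takes two successive weak limits to obtain a $W^{1,2}$ projection. The Uhlenbeck–Yau regularity theorem and an extension lemma turn this projection into a flat subbundle. Its degree is then estimated through the limits.

Pan, Zhang and Zhang [PZZ] treat simple projectively flat bundles, also using the regularity theorem. For a related equation on affine manifolds, Loftin [Lo] uses flatness to avoid that theorem, but keeps the fractional powers and weak limits. Lübke's scheme with this shortcut is the simplest earlier route to Theorem 1 that I know.

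For holomorphic bundles, Wang, Yang and Yau [WYY1, WYY2] recently introduced the equation $\sqrt{-1}\Lambda R^h=\lambda h+P$ with $P>0$, together with a comparison principle. This gives new proofs of the Donaldson–Uhlenbeck–Yau theorem [WYY2, FXYY]. Their gradient estimate assumes two-sided bounds on $h$, and they treat unbounded solutions by the Uhlenbeck–Yau construction.

### What is new

We use the flat analogue of the Wang–Yang–Yau equation and, as they do, move $\lambda$ to its critical value. This is also the classical resolvent approach to the Perron–Frobenius theorem. To my knowledge, the following two steps are new.

1. **A gradient estimate that needs neither stability nor an upper bound on $h$** (Proposition 4). For $M=\sup|h^{-1}dh|$, Bochner's formula bounds $M^2$ by the energy. Computing the degree with the metrics $h+th_0$ bounds the energy by $C(1+M)$. Hence $M\le C$.
2. **One uniform limit that finishes the proof** (Section 6). It produces either the Einstein metric or the destabilizing subbundle.

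These replace the whole Uhlenbeck–Yau construction. There are no logarithms or fractional powers of endomorphisms, no weak subbundles and no sheaves. Nor do we use a heat flow, a Donaldson functional, or the simplicity of stable bundles.

Besides the implicit function theorem and Arzelà–Ascoli, we use the following facts about an operator $L=\Delta+V$ on a closed Riemannian manifold, where $V$ is a smooth vector field.

* **(E1)** The interior Schauder and $W^{2,p}$ estimates and regularity theorems hold for $L$ [GT, Chapters 6 and 9]. A smooth linear operator on a vector bundle with principal part $\pm\Delta$ is Fredholm of index zero from $C^{2,\alpha}$ to $C^{\alpha}$.
* **(E2)** If $f\ge0$ is smooth and $Lf\ge-cf$, then $\sup f\le C\|f\|_{L^1}$, with $C$ independent of $f$. This is [GT, Theorem 9.20], applied on a finite cover.

## 2. The equation in a flat frame

We compute in local $D$-parallel frames, called *flat frames*. A Hermitian form is then a Hermitian matrix, $u(v,w)=v^*uw$, where $*$ is the conjugate transpose. Flat frames differ by locally constant matrices, so forms can be differentiated entry by entry. The inequality $u\ge0$ means that $u$ is positive semidefinite.

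Let $(e_a)$ be a real orthonormal frame of $TX$, and let $\partial_a$ be the derivative along $e_a$. Repeated indices $a,b$ are summed. On functions put
$$L=2\sqrt{-1}\,\Lambda_g\partial\bar\partial .$$
This real operator has the principal part of $\Delta=\operatorname{div}\operatorname{grad}$ and kills constants, so $L=\Delta+V$ for a vector field $V$. Let $\nu$ be the probability measure proportional to $\varphi^{n-1}\omega^n$. Then
$$\sqrt{-1}\,\partial\bar\partial f\wedge\tilde\omega^{n-1}=\kappa\,(Lf)\,d\nu \tag{1}$$
for a constant $\kappa>0$. By Stokes' theorem, $\int Lf\,d\nu=0$ for all smooth functions $f$ on $X$.

For a metric $h$ define the global objects
$$A=h^{-1}dh,\qquad N(h)=Lh-(\partial_ah)h^{-1}(\partial_ah),\qquad K(h)=h^{-1}N(h).$$
Here $N(h)$ is a Hermitian form, and $N(th)=tN(h)$ for constants $t>0$. Each $A_a=A(e_a)$ is $h$-selfadjoint, and we put $|A|^2=\operatorname{tr}(A_aA_a)$. If $v$ is $D$-parallel along a path with arclength parameter $s$, then
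$$\Big|\frac{d}{ds}\log h(v,v)\Big|\le|A|. \tag{2}$$

**The Einstein condition.** The connection $D+\frac12A$ is unitary, so $\nabla=D+\frac12A$ and $\Theta=-\frac12A$. The $(1,1)$-part of $G_h$ is therefore
$$\nabla^{0,1}\Theta^{1,0}=\tfrac12h^{-1}\partial\bar\partial h+\tfrac14\big(A^{0,1}\wedge A^{1,0}-A^{1,0}\wedge A^{0,1}\big).$$
Contracting gives $\sqrt{-1}\Lambda_gG_h=\frac14(h^{-1}Lh-A_aA_a)=\frac14K(h)$. So $h$ is Einstein exactly when $N(h)=\lambda h$ for a real constant $\lambda$.

**The slope.** We have $\operatorname{tr}K(h)=L\log\det h$. The ratio of the determinants of two metrics is a global function. Hence
$$\sigma(E)=\frac1r\int\operatorname{tr}K(h)\,d\nu \tag{3}$$
does not depend on $h$. Flat frames are holomorphic, so the first Chern form is $-\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\log\det h$. By (1),
$$\mu_g(E)=-\frac{\kappa}{2\pi}\,\sigma(E).$$
Thus stability says that $\sigma(F)>\sigma(E)$ for all flat subbundles $0\ne F\ne E$. Theorem 1 is now a special case of the following statement.

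**Theorem 2.** *Let $X$ be a closed connected Riemannian manifold and let $L=\Delta+V$. Let $\nu$ be a smooth positive probability measure with $\int Lf\,d\nu=0$ for all smooth $f$. Define stability and polystability using $\sigma$, as above. A flat bundle has a metric with $N(h)=\lambda h$ for some $\lambda\in\mathbb R$ if and only if it is polystable.*

For $V=0$ and $\nu$ the normalized volume, $\sigma$ vanishes by the divergence theorem. So we also prove Corlette's theorem for flat vector bundles.

We need three elementary identities.

**Additivity.** Let $F$ be a flat subbundle and $Q=E/F$. In a flat frame adapted to $F$, $\det h$ is the product of the determinants of the induced metrics on $F$ and $Q$. Hence
$$r\,\sigma(E)=\operatorname{rk}(F)\,\sigma(F)+\operatorname{rk}(Q)\,\sigma(Q). \tag{4}$$

**Restriction.** Let $F$ be a flat subbundle defined near $x$. Choose a flat frame that is $h$-orthonormal at $x$ and whose first vectors span $F$. Let $S_a$ be the lower left block of $\partial_ah(x)$. Taking the upper left block in the definition of $N(h)$ gives, at $x$,
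$$N(h|_F)=N(h)|_F+S_a^*S_a\ \ge\ N(h)|_F. \tag{5}$$

**Completing the square.** For an $\operatorname{End}E$-valued 1-form $P$, define a linear operator on Hermitian forms by
$$L_Pu=Lu-P_a^*\,\partial_au-(\partial_au)P_a+P_a^*uP_a .$$
Since $hA_a=A_a^*h=\partial_ah$, every metric $h$ satisfies
$$L_Ph=N(h)+(A_a-P_a)^*h(A_a-P_a)\ \ge\ N(h). \tag{6}$$
In particular $L_Ah=N(h)$. Differentiating the definition of $N$ shows that $L_A$ is also the linearization of $N$ at $h$.

## 3. Einstein implies polystable

This direction is the usual second fundamental form argument. Suppose $N(h)=\lambda h$. Then $\lambda=\sigma(E)$ by (3). By (5), every flat subbundle $0\ne F\ne E$ satisfies
$$\sigma(F)=\sigma(E)+\frac1{\operatorname{rk}F}\int\operatorname{tr}(S_a^*S_a)\,d\nu .$$
If $E$ is not stable, then $S\equiv0$ for some such $F$.

Let $v$ be a local parallel section of $F$ and $w$ a local section of $F^\perp$. Since $S=0$, we have $v^*(dh)w=0$. Differentiating $v^*hw=0$ then gives $v^*h\,dw=0$. So $F^\perp$ is flat.

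In a flat frame adapted to $F\oplus F^\perp$, the matrix $h$ is block diagonal, and both blocks are Einstein with the same $\lambda$. Induction on the rank shows that $E$ is polystable. ∎

Conversely, a direct sum of Einstein metrics on bundles of equal slope is Einstein, because each has $\lambda=\sigma(E)$. It remains to construct an Einstein metric on a stable bundle.

## 4. The auxiliary equation

In Sections 4 and 5, $E$ is any flat bundle. Fix a metric $h_0$, and choose $\lambda_0$ so large that
$$k:=\lambda_0h_0-N(h_0)$$
is positive definite. Let $J$ be the set of $\lambda\le\lambda_0$ for which some smooth metric $h$ solves
$$\lambda h-N(h)=k. \tag{7}$$
Then $\lambda_0\in J$. Multiplying (7) by $h^{-1}$, taking the trace and integrating shows that $\lambda>\sigma(E)$ for all $\lambda\in J$. Hence
$$\lambda_*:=\inf J\ \ge\ \sigma(E). \tag{8}$$

**Lemma 3.** *Every solution of (7) with $\lambda\le\lambda_0$ satisfies $h\ge h_0$. Moreover, $\lambda_*\notin J$.*

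*Proof.* Let $h$ be such a solution and put $T=\lambda-L_A$, so that $Th=k>0$. We claim that for $C^2$ Hermitian forms $u$,
$$Tu\ge0\quad\Longrightarrow\quad u\ge0. \tag{9}$$
We use the null-vector argument of the tensor maximum principle [H]. If (9) fails for $u$, let $\tau>0$ be the least number with $w=u+\tau h\ge0$ on $X$. Then $Tw>0$, and $w$ has a nonzero null vector at some point $x$.

Extend this vector to a local section $v$ with $\partial_av=-\frac12A_av$ at $x$. The function $v^*wv$ has a minimum at $x$, and $wv=0$ there. So at $x$,
$$0\le L(v^*wv)=v^*\Big(Lw-A_a^*\partial_aw-(\partial_aw)A_a+\tfrac12A_a^*wA_a\Big)v\le v^*(L_Aw)v=-v^*(Tw)v<0 .$$
This contradiction proves (9).

By (6) applied to $h_0$, we have $Th_0\le\lambda_0h_0-N(h_0)=Th$. So (9) gives $h\ge h_0$.

Applying (9) to $\pm u$ shows that $T$ is injective. By (E1) it is an isomorphism $C^{2,\alpha}\to C^\alpha$. It is the linearization of (7), so the implicit function theorem solves (7) for all nearby $\lambda$. The solutions are smooth by Schauder regularity. Thus $J$ has no least element. ∎

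## 5. The Harnack inequality

From now on, $C$ denotes positive constants that depend only on the fixed data $X,L,\nu,E,D,h_0,\lambda_0$.

**Proposition 4.** *Every solution of (7) with $\lambda\le\lambda_0$ satisfies $|A|\le C$.*

*Proof.* Put $M=\sup|A|$. Since $h\ge h_0$ and $\lambda>\sigma(E)$, we have
$$N(h)=\lambda h-k\ge-Ch,\qquad -Ch\le\partial_ak\le Ch. \tag{10}$$

**Step 1: $\int|A|^2d\nu\le C(1+M)$.**

For a constant $t>0$ put
$$m=h+th_0,\qquad P=m^{-1}dm,\qquad B=h_0^{-1}dh_0 .$$
Apply (6) to both $h$ and $h_0$. With (10) and $N(h_0)\ge-Ch_0$, this gives
$$N(m)=L_Ph+tL_Ph_0\ \ge\ -Cm+(A_a-P_a)^*h(A_a-P_a).$$
Take the trace with respect to $m$ and integrate. By (3), the left side gives $r\sigma(E)$ for every $t$. Therefore
$$\int R_t\,d\nu\le C,\qquad\text{where}\quad R_t=\operatorname{tr}\big(m^{-1}(A_a-P_a)^*h(A_a-P_a)\big)\ge0, \tag{11}$$
and $C$ is independent of $t$. We will bound $|A|^2$ using at most $C(1+M)$ of the functions $R_t$.

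At a point $x$, choose a flat frame in which
$$h(x)=I,\qquad h_0(x)=\operatorname{diag}(\beta_1,\dots,\beta_r),\qquad 0<\beta_1\le\dots\le\beta_r .$$
From $mP=hA+th_0B$ we get $A-P=t\,m^{-1}h_0(A-B)$. So at $x$,
$$R_t=\sum_{a,i,j}\frac1{1+t\beta_j}\Big(\frac{t\beta_i}{1+t\beta_i}\Big)^2\,\big|(A_a-B_a)_{ij}\big|^2 . \tag{12}$$
The matrices $A_a(x)$ are Hermitian, so it suffices to bound their entries with $j\le i$. For these entries we have two facts.

* If $1\le t\beta_i<2$, the coefficient in (12) is at least $\frac13\cdot\frac14=\frac1{12}$.
* The fixed tensor $dh_0$ is bounded with respect to $h_0$, so $|(\partial_ah_0)_{ij}|\le C\sqrt{\beta_i\beta_j}$. Hence $|(B_a)_{ij}|\le C\sqrt{\beta_j/\beta_i}\le C$.

Let $\Gamma$ be the set of $t\in\{2^\ell:\ell\in\mathbb Z\}$ such that $1\le t\beta_i(x)<2$ for some $i$ and some $x\in X$. Each pair $(i,x)$ has such a $t$. The two facts therefore give, everywhere on $X$,
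$$|A|^2\le2\sum_{a,\;j\le i}|(A_a)_{ij}|^2\le C+48\sum_{t\in\Gamma}R_t. \tag{13}$$

It remains to count $\Gamma$. Join any two points by a path of length at most $\operatorname{diam}X$. By (2) for $h$ and for $h_0$, parallel transport along it changes $\log\big(h_0(v,v)/h(v,v)\big)$ by at most $C(1+M)$. By the min–max formula for eigenvalues, each function $\log\beta_i$ has oscillation at most $C(1+M)$ on $X$. Hence $\#\Gamma\le C(1+M)$, however far apart the different eigenvalues are. Integrating (13) and using (11) completes Step 1.

**Step 2: $L|A|^2\ge-C(1+|A|^2)$.**

This is the Bochner computation of Eells and Sampson [ES], with a drift term. Couple the unitary connection $\nabla=D+\frac12A$ with the Levi-Civita connection. The identity $dA=-A\wedge A$ shows that $\nabla_aA_b=\nabla_bA_a$, and that the curvature of $\nabla$ on $E$, evaluated on $(e_a,e_b)$, is $-\frac14[A_a,A_b]$. Also $K:=K(h)=\nabla_aA_a+A(V)$. Commuting derivatives in $\nabla_a\nabla_aA_b=\nabla_a\nabla_bA_a$ gives
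$$\nabla_a\nabla_aA_b+\nabla_VA_b=\nabla_bK+A\big(\operatorname{Ric}(e_b)-\nabla_bV\big)-\tfrac14\big[[A_a,A_b],A_a\big].$$
Multiply by $A_b$ and take the trace. The left side becomes $\frac12L|A|^2-|\nabla A|^2$. The last term becomes $-\frac14\operatorname{tr}([A_a,A_b][A_a,A_b])$, which is nonnegative because $[A_a,A_b]$ is skew-adjoint. Hence
$$\tfrac12L|A|^2\ge\operatorname{tr}\big((\nabla_bK)A_b\big)-C|A|^2 .$$
Now $K=\lambda-h^{-1}k$ and $\operatorname{tr}([A_b,K]A_b)=0$, so
$$\operatorname{tr}\big((\nabla_bK)A_b\big)=\operatorname{tr}\big(A_bh^{-1}kA_b\big)-\operatorname{tr}\big(h^{-1}(\partial_bk)A_b\big)\ge-C|A| .$$
Here the first trace is nonnegative because $k>0$, and the second is bounded using (10). This completes Step 2.

**Conclusion.** By Step 2, (E2) applies to $1+|A|^2$. With Step 1 it gives
$$1+M^2\le C\int(1+|A|^2)\,d\nu\le C(1+M).$$
Therefore $M\le C$. ∎

## 6. Stable implies Einstein

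Let $E$ be stable. Choose $\lambda_\ell\in J$, for $\ell\ge1$, with $\lambda_\ell\to\lambda_*$, and let $h_\ell$ be corresponding solutions of (7). Fix $x_0\in X$ and put
$$\varepsilon_\ell=\frac1{\operatorname{tr}(h_0^{-1}h_\ell)(x_0)},\qquad u_\ell=\varepsilon_\ell h_\ell .$$
By Lemma 3 and the homogeneity of $N$,
$$0<\varepsilon_\ell\le1,\qquad u_\ell\ge\varepsilon_\ell h_0,\qquad N(u_\ell)=\lambda_\ell u_\ell-\varepsilon_\ell k. \tag{14}$$

**The limit.** Rescaling does not change $A$. By Proposition 4 and (2), if $v$ is $D$-parallel along a path of length $s$ from $x$ to $y$, then
$$u_\ell(v,v)(y)\le e^{Cs}\,u_\ell(v,v)(x). \tag{15}$$
Since $u_\ell\le h_0$ at $x_0$, it follows that $u_\ell\le Ch_0$ on $X$. Proposition 4 also gives $-Cu_\ell\le\partial_au_\ell\le Cu_\ell$. So the $u_\ell$ are bounded in $C^1$.

After passing to a subsequence, $\varepsilon_\ell\to\varepsilon\ge0$ and $u_\ell\to u$ uniformly. The continuous form $u$ satisfies $u\ge\varepsilon h_0\ge0$ and $\operatorname{tr}(h_0^{-1}u)(x_0)=1$. It also satisfies (15), so parallel transport along every path preserves its kernel. Thus $F=\ker u$ is a flat subbundle, and $F\ne E$.

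**The kernel is zero.** Suppose $F\ne0$. Then $\varepsilon=0$. The form $u$ induces a continuous metric $q$ on $Q=E/F$. Let $r'=\operatorname{rk}Q$, choose a smooth metric $q_0$ on $Q$, and define the global continuous function
$$f=\log(\det q/\det q_0).$$

Over a small ball, choose a flat complement $W$ of $F$ and identify it with $Q$. The metrics $q_\ell=u_\ell|_W$ converge locally uniformly to the positive definite form $q$. By (5) and (14),
$$L\log\frac{\det q_\ell}{\det q_0}+\operatorname{tr}K(q_0)=\operatorname{tr}K(q_\ell)\ \ge\ r'\lambda_\ell-\varepsilon_\ell\operatorname{tr}\big(q_\ell^{-1}k|_W\big).$$
The right side tends locally uniformly to $r'\lambda_*$. Hence
$$Lf+\operatorname{tr}K(q_0)\ge r'\lambda_*$$
in the sense of distributions on each ball, and so on $X$ by a partition of unity.

Pair this inequality with the smooth positive density $\nu$. The adjoint of $L$ annihilates $\nu$, so we obtain $\sigma(Q)\ge\lambda_*$. By (8), $\sigma(Q)\ge\sigma(E)$. By (4), $\sigma(F)\le\sigma(E)$, which contradicts stability.

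**The limit is Einstein.** We now know that $u$ is positive definite. The right side of
$$Lu_\ell=(\partial_au_\ell)u_\ell^{-1}(\partial_au_\ell)+\lambda_\ell u_\ell-\varepsilon_\ell k$$
is uniformly bounded. By (E1), the $u_\ell$ are bounded in $W^{2,p}$ for a fixed finite $p>\dim_{\mathbb R}X$. They therefore converge to $u$ in $C^1$ and weakly in $W^{2,p}$. So
$$\lambda_*u-N(u)=\varepsilon k,$$
and $u$ is smooth by Schauder regularity.

If $\varepsilon>0$, then $u/\varepsilon$ solves (7) with $\lambda=\lambda_*$, contrary to Lemma 3. Hence $\varepsilon=0$ and $N(u)=\lambda_*u$. This proves Theorem 2, and with it Theorem 1. ∎

## 7. The direction of the stability inequality

This section is independent of the existence proof.

In the proof of [L, Proposition 3.12], $D$ is written in block form with an upper right block called $A$ there. The operator $\delta=D-2\Theta$ is then given the lower left block $A^*$. Since $D-\delta$ is selfadjoint, that block must be $-A^*$. Correcting it reverses the slope inequality. The following example confirms that the correction is necessary.

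Let $X=(\mathbb H\times\mathbb C)/G$ be an Inoue surface of type $S_N^+$ [I], with any Hermitian metric $g$. The group $G$ acts on the coordinate $w=x+\sqrt{-1}\,y$ of the upper half-plane $\mathbb H$ by maps $w\mapsto\alpha w+\tau$, with $\alpha>0$ and $\tau\in\mathbb R$. These maps include a nontrivial translation. Let $E$ be the flat bundle defined by the representation $\rho$ below, and consider the matrix $h$:
$$\rho=\alpha^{-1/2}\begin{pmatrix}\alpha&\tau\\0&1\end{pmatrix},\qquad h=\frac1y\begin{pmatrix}1&-x\\-x&x^2+y^2\end{pmatrix}.$$
For all $\alpha>0$ and $\tau\in\mathbb R$ we have $\rho^*h(\alpha w+\tau)\rho=h(w)$. So $h$ defines a metric on $E$.

Since $h$ depends only on the holomorphic coordinate $w$,
$$N(h)=\tfrac12g^{w\bar w}\big(h_{xx}+h_{yy}-h_xh^{-1}h_x-h_yh^{-1}h_y\big).$$
At $w=\sqrt{-1}$ we have $h=h_x^2=h_y^2=I$ and $h_{xx}+h_{yy}=2I$, so the bracket vanishes there. By affine equivariance it vanishes everywhere. Thus $h$ is $g$-Einstein and $\mu_g(E)=0$.

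A nontrivial translation preserves only the first coordinate line of $\mathbb C^2$. This line therefore defines the only flat line subbundle $F$ of $E$, and $E$ is indecomposable. Since $h|_F=1/y$,
$$\sigma(F)=\int L(-\log y)\,d\nu=\int\frac{g^{w\bar w}}{2y^2}\,d\nu>0 .$$
Hence $\mu_g(F)<0=\mu_g(E)$. So $E$ has an Einstein metric and is stable in the sense of Section 1, but it is not polystable under the printed inequality.

## References

[C] K. Corlette, *Flat G-bundles with canonical metrics*, J. Differential Geom. 28 (1988), 361–382.

[D] S. K. Donaldson, *Twisted harmonic maps and the self-duality equations*, Proc. London Math. Soc. 55 (1987), 127–131.

[ES] J. Eells and J. H. Sampson, *Harmonic mappings of Riemannian manifolds*, Amer. J. Math. 86 (1964), 109–160.

[FXYY] J. Fan, Z. Xiong, X. Yang and S.-T. Yau, *Iterative construction of Hermitian-Einstein metrics on stable bundles*, arXiv:2606.30121.

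[G] P. Gauduchon, *La 1-forme de torsion d'une variété hermitienne compacte*, Math. Ann. 267 (1984), 495–518.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[H] R. S. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306.

[I] M. Inoue, *On surfaces of class VII₀*, Invent. Math. 24 (1974), 269–310.

[JY] J. Jost and S.-T. Yau, *A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry*, Acta Math. 170 (1993), 221–254.

[L] M. Lübke, *Flat connections, Higgs operators, and Einstein metrics on compact Hermitian manifolds*, arXiv:math/9908035. Published under a different title in Doc. Math. 4 (1999), 487–512. Our numbering and comments refer to the arXiv text.

[Lo] J. Loftin, *Affine Hermitian-Einstein metrics*, arXiv:0711.0977.

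[LT] M. Lübke and A. Teleman, *The Kobayashi–Hitchin Correspondence*, World Scientific, 1995.

[PZZ] C. Pan, C. Zhang and X. Zhang, *Projectively flat bundles and semi-stable Higgs bundles*, arXiv:1911.03593.

[UY] K. Uhlenbeck and S.-T. Yau, *On the existence of Hermitian-Yang-Mills connections in stable vector bundles*, Comm. Pure Appl. Math. 39 (1986), S257–S293.

[WYY1] M. Wang, X. Yang and S.-T. Yau, *Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I*, arXiv:2603.10611.

[WYY2] M. Wang, X. Yang and S.-T. Yau, *Existence of twisted Hermitian-Einstein metrics on unstable vector bundles*, arXiv:2606.15102.
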